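\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{A PTAS for Augmenting Arbitrary Graphs to High Node Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How few edges must be added to a given $n$-node graph to make it $k$-node-connected? The complexity of this problem is a long-standing open question. It is polynomial for fixed $k$. At the other end of the range, $k=n-3$ is already the square-free $2$-matching problem, for which an approximation scheme was found only recently.

We prove that for every fixed $d$, local search is a polynomial-time approximation scheme for the target $k=n-d$. Nothing is assumed about the connectivity of the input graph. In contrast, the problem is APX-hard for every fixed $d\ge 3$ when the new edges must come from a given list. The proof rests on an exchange theorem that holds for every $k$: any non-optimal solution can be turned into one with a redundant edge by moving one endpoint, or exchanging two endpoints, at a time.
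\end{abstract}

\section{Introduction}

In node-connectivity augmentation we are given a graph $G$ on $n$ nodes and an integer $k<n$. We must make $G$ $k$-connected by adding new edges, called \emph{links}. Throughout, connectivity means node connectivity. We study the classical version, in which every pair of nodes is an available link and the number of links is to be minimized.

The corresponding problems for edge connectivity~\cite{WN} and for digraphs~\cite{FJ} are solvable in polynomial time. For undirected node connectivity, neither a polynomial algorithm nor an NP-hardness proof is known. Jackson and Jord\'an~\cite{JJ05} solved the problem for fixed $k$, and V\'egh~\cite{V} solved it when $G$ is already $(k-1)$-connected. In general, the directed algorithm of~\cite{FJ} gives a $2$-approximation, and there is an algorithm with additive error $O(k^2)$~\cite{JJ00}.

The additive bound says nothing when $k=n-d$ for a constant $d$. In this range the task is to keep as many edges of the complement of $G$ as possible, without keeping any $K_{i,j}$ with $i+j=d+1$. For $d=2$ this is maximum matching. For $d=3$ it is maximum square-free $2$-matching (see~\cite{BK}), whose complexity is a well-known open problem. Following the triangle-free case~\cite{BGJ}, Noguchi and Terao~\cite{NT} recently obtained a PTAS for it. We are not aware of an approximation scheme in the literature for any $d\ge4$.

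The picture is different when the links come from a prescribed list. G\'alvez, Hyatt-Denesik, Jabal Ameli and Sanit\`a~\cite{GHJS} proved that reaching connectivity $n-d$ is then APX-hard for every fixed $d\ge3$, even with unit costs and an $(n-d-1)$-connected input. For $d=3$ and such inputs they gave ratio $4/3$, and $3/2$ with arbitrary costs. For arbitrary costs and all $k$, Belgi and Nutov obtained ratio $17/3$ for augmentation by one~\cite{BN1} and $23$ in general~\cite{BN2}.

\subsection{Our results and techniques}

Our main result is an approximation scheme for every fixed $d$. Call a link set $F$ \emph{feasible} if $G+F$ has the target connectivity.

\begin{theorem}\label{thm:main}
For every integer $d\ge1$ and every $\varepsilon>0$ there is an integer $s$ with the following property. Let $G$ be any graph on $n>d$ nodes, and let $F$ and $F^*$ be feasible for the target $n-d$. If
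\[
|F|-|F^*|>\varepsilon\,|F\setminus F^*|,
\]
then there is a feasible $F'$ with $|F'|<|F|$ and $|F\setminus F'|\le s$.
\end{theorem}

\begin{corollary}\label{cor:ptas}
For every fixed $d$, the following problems have a PTAS:
\begin{enumerate}
\item making a given $n$-node graph $(n-d)$-connected with the fewest links;
\item finding, in a given graph, a subgraph with the most edges that contains no $K_{i,j}$ with $i,j\ge1$ and $i+j=d+1$.
\end{enumerate}
For the first problem, additive error $\varepsilon n$ is also achievable in polynomial time for every fixed $\varepsilon>0$.
\end{corollary}

Thus the APX-hardness in~\cite{GHJS} depends on the list of links, for every fixed $d$ and even if the input graph may have arbitrarily low connectivity.

The analysis uses two moves that keep a solution feasible and preserve its size. A \emph{slide} moves one end of a link. A \emph{switch} replaces links $ab,zy$ by $ay,zb$. These moves suffice for every target connectivity.

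\begin{theorem}\label{thm:exchange}
For every graph $G$ and every $k<n$, a feasible link set that is not optimal can be transformed by slides and switches into a feasible one from which some link can be deleted.
\end{theorem}

Theorem~\ref{thm:main} is a quantitative form of this statement. The main difficulty is to measure progress towards the optimum. A link can usually not be replaced by an optimal link, but only slid to an end of one, and a later move may undo this. We attach to a link a \emph{certificate}: a set of optimal links that can jointly replace it. We then freeze the link and apply induction to the others. Two facts make this work. First, if a slide would destroy the certificate, then other moves produce a better one. Second, although a switch can destroy a certificate with no such compensation, switches can be eliminated from the sequence that the induction supplies.

The covering formulation and the uncrossing are those of Frank and Jord\'an~\cite{FJ}. Switching links inside a cut is related to the flips in~\cite{FV,V}, and the argument for Lemma~\ref{lem:basic}(d) is the one used for tight pivots in~\cite{BN2}. For $d=3$, exchange properties were established in~\cite{KST}. From Noguchi and Terao~\cite{NT} we take the idea of performing many distant exchanges at once and afterwards discarding those that the final improvement does not need. An induction on the gap to the optimum appears in the local search analysis for matroid parity in~\cite{LSV}.

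We do not settle the exact complexity of the problem, and we do not obtain a PTAS when $d$ is part of the input. Our proof shows that $s$ exists but gives no explicit bound on it.

\subsection{Organization of the paper}

Section~\ref{sec:cover} gives the covering formulation and the basic properties of moves. Section~\ref{sec:switch} shows how to eliminate switches. Section~\ref{sec:exchange} introduces certificates and proves Theorem~\ref{thm:exchange}. These three sections allow arbitrary $d=n-k$. Section~\ref{sec:ptas} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ptas}.

\section{From connectivity augmentation to biclique covering}\label{sec:cover}

Let $H$ be the complement of $G$, and let $d=n-k\ge1$. A link is any pair of distinct nodes. In the analysis, link sets may contain repeated links, and $+$ denotes multiset union. Each link $ab$ has two \emph{arcs}, $(a,b)$ and $(b,a)$. The first node of an arc is its \emph{tail} and the second is its \emph{head}.

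A \emph{biclique} $X$ is an ordered pair $(A(X),B(X))$ of disjoint nonempty node sets with no edge of $G$ between them. Its \emph{reverse} is $\bar X=(B(X),A(X))$. An arc $(a,b)$ \emph{lies in} $X$, or $X$ \emph{contains} it, if $a\in A(X)$ and $b\in B(X)$. A link lies in $X$ if one of its arcs does. Let $e_F(X)$ be the number of links of $F$ that lie in $X$, and put
\[
p(X)=|A(X)|+|B(X)|-d,\qquad \sigma_F(X)=e_F(X)-p(X).
\]
We call $\sigma_F(X)$ the \emph{slack} of $X$, and $X$ is \emph{tight} if its slack is $0$. The set $F$ is a \emph{cover} if no biclique has negative slack. The following equivalence is standard.

\begin{lemma}\label{lem:cover}
$G+F$ is $(n-d)$-connected if and only if $F$ is a cover.
\end{lemma}
\begin{proof}
$G+F$ fails to be $(n-d)$-connected exactly when some biclique has $e_F=0$ and $p\ge1$. Such a biclique has negative slack. Conversely, among the bicliques of negative slack choose $X$ with $e_F(X)$ minimum. If a link lies in $X$, then $p(X)\ge2$, so one side of $X$ has at least two nodes. Removing the end of the link from that side lowers $e_F$ and keeps the slack negative. Hence $e_F(X)=0$. \qed
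\end{proof}

A link of a cover is \emph{redundant} if it lies in no tight biclique, that is, if it can be deleted. A cover without redundant links is \emph{minimal}. By Lemma~\ref{lem:cover}, the links of a minimal cover are distinct edges of $H$.

Write $X\le X'$ if $A(X)\subseteq A(X')$ and $B(X)\supseteq B(X')$. If both $A(X)\cap A(X')$ and $B(X)\cap B(X')$ are nonempty, then the \emph{meet} and the \emph{join}
\begin{align*}
X\wedge X'&=(A(X)\cap A(X'),\,B(X)\cup B(X')),\\
X\vee X'&=(A(X)\cup A(X'),\,B(X)\cap B(X'))
\end{align*}
are bicliques. An arc in both $X$ and $X'$ lies in both the meet and the join. An arc in exactly one of $X,X'$ lies in at most one of them, and any other arc lies in neither. Since the node counts add up exactly,
\begin{equation}\label{eq:uncross}
\sigma_F(X)+\sigma_F(X')=\sigma_F(X\wedge X')+\sigma_F(X\vee X')+r,
\end{equation}
where $r$ counts the arcs of $F$ that lie in $X$ or $X'$ but in neither the meet nor the join.

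In a cover, therefore, the meet and join of two tight bicliques are tight whenever they are defined. If $h$ is an arc of a non-redundant link, there is a least tight biclique containing $h$. We denote it by $K_F(h)$ or $K(h)$. We call $h$ \emph{movable} if $|A(K(h))|\ge2$.

\emph{Sliding} $h=(x,y)$ to $x'$ replaces the link $xy$ by $x'y$. A \emph{move} is a slide or a switch that turns a cover into a cover. We allow trivial moves, which change nothing.

\begin{lemma}\label{lem:basic}
Let $F$ be a cover, let $h=(x,y)$ be an arc of a non-redundant link, and let $K=K(h)$.
\begin{enumerate}
\item[(a)] Sliding $h$ to $x'$ gives a cover if and only if $x'\in A(K)$. In that case the tight bicliques containing $(x',y)$ afterwards are the tight bicliques containing $h$ before.
\item[(b)] If $h$ is movable, then no other link lies in $K$, and so $p(K)=1$.
\item[(c)] If $h$ is movable and a tight biclique $X$ contains an arc with tail $x$ of another link, then $B(X)\cap B(K)=\emptyset$.
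\item[(d)] If arcs $(a,b)$ and $(z,v)$ of two links lie in a common tight biclique, then replacing them by $(a,v)$ and $(z,b)$ gives a cover.
\item[(e)] If $F$ is minimal, then $h$ is movable if and only if $\deg_F(x)>\deg_H(x)+1-d$. This holds in particular if $\deg_F(x)>\deg_Y(x)$ for some cover $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The slack drops, by one, exactly on the bicliques that contain $h$ but not $(x',y)$, and on their reverses. This proves the first claim. A biclique that is tight in one of the two covers and contains the moved arc must contain it in both positions, so it is tight in both.

(b) Suppose an arc $(a,b)$ of another link lies in $K$, and remove $a$ from $A(K)$. If $a=x$, the slack becomes negative. Otherwise we obtain a smaller tight biclique containing $h$.

(c) Otherwise $X\wedge K$ is tight and contains both arcs. It equals $K$ by the choice of $K$, contradicting (b).

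(d) The common biclique $J$ stays tight. A biclique $X$ whose slack drops contains, after reversal if necessary, $(a,b)$ or $(z,v)$. So $X\wedge J$ and $X\vee J$ are defined. Their slacks do not change, because $a,z\in A(X\vee J)$ and $b,v\in B(X\wedge J)$. By~\eqref{eq:uncross}, the new slack of $X$ is nonnegative.

(e) The star $(\{x\},N_H(x))$ contains $h$ and has slack $\deg_F(x)-(\deg_H(x)+1-d)$. If it is tight, then $h$ is not movable. Conversely, if $A(K)=\{x\}$, enlarging $B(K)$ to $N_H(x)$ does not increase the slack, so the star is tight. Finally, every cover $Y$ has $\deg_Y(x)\ge\deg_H(x)+1-d$. \qed
\end{proof}

We will often use the following consequence of (a) and (e). If a movable arc is slid to $x'$ and the resulting cover is minimal, then every arc with tail $x'$ is movable.

\section{Eliminating switches}\label{sec:switch}

Suppose that covers $F_0$ and $F_1$ differ by at most one switch, and let $h$ be an arc of $F_1$. Its \emph{counterpart} in $F_0$ is $h$ itself if its link is not switched. Otherwise it is the switched arc of $F_0$ with the same tail.

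\begin{lemma}\label{lem:transport}
Let $F_0$ and $F_1$ be minimal covers that differ by at most one switch, and let $h$ be a movable arc of $F_1$. At most five slides, involving only $h$ and the switched links, turn $F_0$ into a cover $F_0'$ such that either
\begin{itemize}
\item $F'_0$ is not minimal, or
\item $F_0'$ differs from $F_1$ by at most one switch among these links, and the counterpart $h'$ of $h$ satisfies $K_{F_0'}(h')=K_{F_1}(h)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $F_0\ne F_1$ and that all covers we reach by slides are minimal. Let $h=(x,v)$ and $K_1=K_{F_1}(h)$. Let $K_0$ be the least tight biclique in $F_0$ that contains the counterpart of $h$. The counterpart is movable by Lemma~\ref{lem:basic}(e).

\smallskip
\emph{Case 1: the link of $h$ is switched.} Write $F_0=R+xb+zv$ and $F_1=R+xv+zb$. If $z\in A(K_0)\cup A(K_1)$, then $R+zb+zv$ is a cover, and two slides lead through it from $F_0$ to $F_1$.

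Otherwise, $K_0$ must contain $xv$ or $zb$, because $F_1$ is a cover. The only possible arc is $(x,v)$. So $K_0$ is tight in $F_1$, and $K_1\le K_0$. By symmetry $K_0=K_1$, and no slide is needed.

\smallskip
\emph{Case 2: the link of $h$ is not switched.} Write
\[
F_0=R+xv+ab+zy,\qquad F_1=R+xv+ay+zb.
\]
Call $ab,zy$ \emph{old} and $ay,zb$ \emph{new}. We are free to give the name $(a,b)$ to any old arc, or the name $(a,y)$ to any new arc. Assume $K_0\neq K_1$, since otherwise we are done.

If $a\in A(K_0)$, sliding $h$ to $a$ gives the cover $S=R+av+ab+zy$. Put $L=K_S((a,b))$. By Lemma~\ref{lem:basic}, $p(L)=1$, the only link of $S$ in $L$ is $ab$, and
\begin{equation}\label{eq:disj}
B(L)\cap B(K_0)=\emptyset .
\end{equation}
We claim that the names can be chosen so that $a\in A(K_0)$ and $z\in A(L)$.

Suppose first that $K_1$ contains an old arc whose tail is in $A(K_0)$, and name it $(a,b)$. Then $S'=R+av+ay+zb$ is also a cover, and $K_{S'}((a,v))=K_1$. If $z\notin A(L)$, then $(a,y)$ lies in $L$ and $L$ is tight in $S'$. Since $b\in B(L)\cap B(K_1)$, this contradicts Lemma~\ref{lem:basic}(c).

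Suppose now that $K_1$ contains no such arc. Then $K_0$ is not tight in $F_1$. Indeed, otherwise $K_1<K_0$, so $K_1$ is not tight in $F_0$ and contains an old arc, whose tail is in $A(K_1)\subseteq A(K_0)$. Hence $K_0$ contains a new arc, which we name $(a,y)$. Assume for a contradiction that $z\notin A(L)$.

By~\eqref{eq:disj} we have $v,y\notin B(L)$, so the only arc of $F_1$ that can lie in $L$ is $(v,x)$. Thus $\bar L$ contains $h$ and is tight in $F_1$, which gives $K_1\le\bar L$. The arcs of $F_0$ in $\bar L$ are $h$ and $(b,a)$, so $\sigma_{F_0}(\bar L)=1$.

The biclique $M=K_0\wedge\bar L$ contains $h$ and has $a\notin A(M)$, so it is not tight in $F_0$. By~\eqref{eq:uncross}, $\sigma_{F_0}(M)=1$ and $(b,a)$ lies in $M$ or in $K_0\vee\bar L$. The latter is impossible, as $a\notin B(K_0)$. Therefore $b\in A(K_0)$, the arcs of $F_0$ in $M$ are $h$ and $(b,a)$, and $p(M)=1$.

From $K_1\le\bar L$ we get $a\in B(K_1)$, so $K_0\not\le K_1$. Hence $K_1$ is not tight in $F_0$ and contains an old arc. The tail of this arc is in $A(K_1)\subseteq B(L)$ and, by assumption, outside $A(K_0)$. This excludes $a$, $b$ and $y$, so $z\in A(K_1)\setminus A(K_0)$ and $z\in B(L)$. Now $A(M)$ contains none of $a,y,z$, and $z\notin B(M)$ by~\eqref{eq:disj}. So no new link lies in $M$, and $M$ is tight in $F_1$. Then $K_1\le M$, which forces $z\in A(K_0)$. This contradiction proves the claim.

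By the claim, two slides turn $F_0$ into $R+av+zb+zy$. Here $(z,y)$ is movable. Let $L'$ be its least tight biclique. No other current link lies in $L'$, so $L'$ contains $ay$ or $xv$, because $F_1$ is a cover. There are three possibilities.
\begin{itemize}
\item If $(a,y)$ lies in $L'$, slide $(z,y)$ to $a$ and then $(a,v)$ to $x$. This gives $F_1$.
\item If $(x,v)$ lies in $L'$, slide $(z,y)$ to $x$. The result $R+av+xy+zb$ equals $F_1$ or differs from it by a switch involving $h$, and Case~1 applies.
\item If $(v,x)$ lies in $L'$, slide $(z,y)$ to $v$. Now $(v,a)$ is movable, and by Lemma~\ref{lem:basic}(c) we have $x,y\notin B(K((v,a)))$. This biclique must again contain $ay$ or $xv$, so it contains $(y,a)$. Slide $(v,a)$ to $y$ and then $(y,v)$ to $x$. This gives $F_1$. \qed
\end{itemize}
\end{proof}

Put $t(c)=6^c(c+1)$.

\begin{lemma}\label{lem:slides}
Suppose that $c$ moves turn a cover $F$ into a cover with a movable arc $h$, and let $K=K(h)$ in that cover. Then either at most $t(c)$ moves turn $F$ into a non-minimal cover, or at most $t(c)$ slides turn $F$ into a cover with a movable arc $h'$ such that $K(h')=K$. If a set $Z\subseteq F$ is not touched by the original moves and does not contain the link of $h$, then the same is true of the new moves and $h'$.
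\end{lemma}
\begin{proof}
Append a trivial slide of $h$ to the sequence, and delete the last switch. Simulate the remaining slides one by one, keeping a cover that differs from the corresponding original cover by at most one switch. To simulate the slide of a movable arc, apply Lemma~\ref{lem:transport} and then slide the counterpart to the same node. This is possible by Lemma~\ref{lem:basic}(a), and the two covers again differ by at most one switch. The last step yields an arc whose least tight biclique is $K$.

One switch has been removed, and the length has grown by a factor of at most six. Repeat until no switch remains, stopping if a non-minimal cover appears. \qed
\end{proof}

\section{An exchange theorem for every target connectivity}\label{sec:exchange}

We compare the current solution with a second cover $Y$. To allow induction, some links are frozen, and each end of a frozen link permits one arc of $Y$ to be set aside.

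\begin{definition}
A \emph{configuration} $\cC$ consists of $G$ and $d$, a cover $Y$ without repeated links, a cover $Z+F$ divided into \emph{frozen} links $Z$ and \emph{free} links $F$, and a set $W$ of \emph{active} arcs of $Y$. Every node $v$ must be the tail of at most $\deg_Z(v)$ inactive arcs of $Y$. The \emph{excess} of $\cC$ is $\xi=2|F|-|W|$.

The configuration is \emph{final} if $Z+F$ is not minimal, or if $K(h)$ contains an inactive arc of $Y$ for some movable free arc $h$. Moves change only free links. The \emph{depth} of $\cC$ is the least number of moves needed to reach a final configuration, possibly infinite.
\end{definition}

Slack and tightness refer to $Z+F$. Moves preserve $|F|$ and $\xi$.

Let $g=(a,b)$ be an arc of a non-redundant free link. A \emph{certificate} for $g$ is a set $P$ of arcs of $Y$ such that every tight biclique containing $g$ contains an arc of $P$. Certificates exist, since such bicliques have $p\ge1$ and $Y$ is a cover. The set $\bar P$ of reversed arcs is then a certificate for $(b,a)$.

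The end $a$ is \emph{anchored} if $P$ contains an active arc with tail $a$. The end $b$ is anchored if $\bar P$ contains an active arc with tail $b$. The \emph{weight} of $P$ is $3|P|$ plus the number of unanchored ends. The \emph{rank} of the link is the least weight of a certificate, and it is at least $3$. These notions are invariant under reversing $g$ and $P$.

Given $P$, we fix a \emph{gate} at $a$. It is an active arc with tail $a$, taken from $P$ if $a$ is anchored. If no active arc has tail $a$, there is no gate at $a$. The gate at $b$ is defined in the same way using $\bar P$.

A sequence of moves \emph{improves} $P$ if it reaches a final configuration, or if it leaves a free link whose rank is less than the original weight of $P$. In the next three lemmas, the configuration is not final and $g=(a,b)$ is a free arc. The improved link is always $g$ itself or a link created by the moves.

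\begin{lemma}\label{lem:shortcut}
Let $J$ be a tight biclique containing $g$ and a movable free arc $h$, where possibly $h=g$. Let $P$ be a set of arcs of $Y$, with weight and gates defined as above. Suppose that
\begin{enumerate}
\item[(i)] every tight biclique $X\ge J$ containing $g$ contains an arc of $P$, and
\item[(ii)] every arc of $P$ in $J$ lies in $K(h)$ and is not the gate at $a$.
\end{enumerate}
Then a slide of $h$, followed by a switch with $g$ if $h\ne g$, improves $P$.
\end{lemma}
\begin{proof}
Let $P_0$ consist of the arcs of $P$ with tail outside $A(J)$. Consider the tight bicliques $X\ge J$ that contain $g$ and no arc of $P_0$. This family includes $J$ and is closed under joins. By (i), its largest member contains an arc $f=(z,w)$ of $P$. As $z\in A(J)$, the arc $f$ lies in every member of the family. By (ii) it lies in $K(h)$, so it is active, because the configuration is not final.

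Slide $h$ to $z$. If $h\neq g$, switch it with $g$, which Lemma~\ref{lem:basic}(d) allows. We obtain the free arc $g'=(z,b)$. These moves only change tails within $A(J)$, so they do not change the slack of any biclique $X\ge J$.

Let $X$ be a tight biclique containing $g'$ in the new cover. Then $X\vee J$ is tight in both covers and contains $g$. So it contains $f$ or an arc of $P_0$, and in either case that arc lies in $X$. Thus $P'=P_0\cup\{f\}$ is a certificate for $g'$.

If $P'\ne P$, then $|P'|<|P|$ and the weight has dropped. If $P'=P$, then $a$ was unanchored, since otherwise its gate would belong to $P\setminus P'$. The end $z$ is anchored by $f$, and the status of $b$ is unchanged. Again the weight has dropped. \qed
\end{proof}

\begin{lemma}\label{lem:damage}
Let $P$ be a certificate for $g$. Suppose that after some slide of another free link, $P$ is no longer a certificate. Then, in place of this slide, at most two moves of these two links improve $P$.
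\end{lemma}
\begin{proof}
Say that $h=(x,y)$ is slid to $x'$, and let $K=K(h)$. After the slide, some tight biclique $N$ contains $g$ and no arc of $P$. Before the slide it had slack $1$. Reversing $N$, $g$ and $P$ if necessary, we may assume that $h$ lies in $N$ and $x'\notin A(N)$.

Consider the cover before the slide. The biclique $N\wedge K$ contains $h$ and has $x'\notin A(N\wedge K)$, so it is not tight. By~\eqref{eq:uncross}, $J=N\vee K$ is tight, and $g$ lies in $J$ or in $N\wedge K$.

Suppose that $g$ lies in $J$. An arc of $P$ in $J$ does not lie in $N$, so it lies in $K$ and its tail is outside $A(N)$. Since $a\in A(N)$, it is not the gate at $a$. Lemma~\ref{lem:shortcut} applies.

Otherwise $a\in A(K)$. Slide $h$ to $a$, and assume that the result is not final. Now $g$ is movable. Let $K'=K(g)$ in the new cover. The biclique $N$ still has slack $1$. The biclique $N\wedge K'$ contains $(a,y)$, which can slide to $x'\notin A(N)$, so $N\wedge K'$ is not tight. Hence $J'=N\vee K'$ is tight.

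Every $X\ge J'$ has $x,a\in A(X)$, so its slack was not changed by the slide. This gives condition (i) for $J'$. As before, an arc of $P$ in $J'$ lies in $K'$ and is not the gate at $a$. Apply Lemma~\ref{lem:shortcut} to $J'$, with $g$ as the movable arc. \qed
\end{proof}

\begin{lemma}\label{lem:gate}
Let $P$ be a certificate for $g$. Suppose that there is no gate at $a$, or that the gate lies in $K(h)$ for a movable arc $h$ of another free link. Then at most two moves, involving only $g$ and $h$, improve $P$.
\end{lemma}
\begin{proof}
If there is no gate, then $\deg_Y(a)\le\deg_Z(a)<\deg_{Z+F}(a)$. So $g$ is movable, and Lemma~\ref{lem:shortcut} applies with $J=K(g)$ and $g$ as the movable arc.

Otherwise slide $h$ to $a$. If this destroys the certificate, use Lemma~\ref{lem:damage} instead. If it does not, and the result is not final, then $g$ is movable. By Lemma~\ref{lem:basic}(a) and (c), the head of the gate is outside $B(K(g))$. So Lemma~\ref{lem:shortcut} applies in the same way. \qed
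\end{proof}

The next lemma is the induction step for both theorems.

\begin{lemma}\label{lem:freeze}
Let $\cC$ be a non-final configuration with excess $\xi$. Let $Q$ be a set of pairwise node-disjoint free links of rank at most $\rho$. Fix a certificate of least weight for each, and suppose that all their ends have gates. Let $Z'$ be a set of free links with $Z'\cap Q=\emptyset$. Obtain $\cC'$ by freezing $Q\cup Z'$ and making these $2|Q|$ gates inactive.

Then $\cC'$ is a configuration with excess $\xi-2|Z'|$. If its depth is at most $c$, then at most $t(c)+2$ moves that do not touch $Z'$ take $\cC$ to a final configuration, or to one with a free link outside $Z'$ of rank less than $\rho$.
\end{lemma}
\begin{proof}
Each gate has its tail at a different end of a newly frozen link, which proves the first claim. Moves of $\cC'$ are also moves of $\cC$. If we ever reach a configuration that is final for $\cC$, and in particular a non-minimal cover, we are done.

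Otherwise, by Lemma~\ref{lem:slides}, at most $t(c)$ slides of links free in $\cC'$ produce a movable arc $h$, free in $\cC'$, such that $K(h)$ contains an arc inactive in $\cC'$. This arc is active in $\cC$, so it is a gate of some $g\in Q$. If one of the slides destroys the certificate of $g$, apply Lemma~\ref{lem:damage} in place of the first such slide. If none does, apply Lemma~\ref{lem:gate} at the end. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exchange}]
We show by induction on $|F|$ that every configuration with positive excess has finite depth. Positive excess implies $F\ne\emptyset$. Suppose that no reachable configuration is final. Among all reachable configurations and their free links, choose a link $g$ of least rank. By Lemma~\ref{lem:gate}, both its ends have gates. Apply Lemma~\ref{lem:freeze} with $Q=\{g\}$ and $Z'=\emptyset$. The configuration $\cC'$ has the same excess and fewer free links, so its depth is finite. This contradicts the choice of $g$.

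Now let $F$ be a non-optimal cover and $Y$ an optimal one. Take $Z=\emptyset$ and make all arcs of $Y$ active. The excess is $2(|F|-|Y|)>0$. As no arc is inactive, a final configuration has a redundant link. \qed
\end{proof}

\section{A PTAS for target connectivity $n-d$}\label{sec:ptas}

Fix $\Delta\ge2$. In this section we consider only configurations in which $H$ has maximum degree at most $\Delta$, and distances are measured in $H$. We use three simple facts.
\begin{itemize}
\item Any two nodes of a biclique are at distance at most $2$, and a ball of radius $j$ has at most $\Delta^{j+1}$ nodes.
\item In a non-final configuration, every node is incident to at most $\Delta$ links. Every free link $ab$ has rank at most $3\Delta^2+2$, since the arcs of $Y$ from $N_H(b)$ to $N_H(a)$ form a certificate.
\item A move made in a non-final configuration places the new ends within distance $1$ of the ends of the links it moves.
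\end{itemize}

\begin{proposition}\label{prop:depth}
For every $\gamma>0$ there is an integer $c$, depending only on $\Delta$ and $\gamma$, such that every configuration with $\xi\ge2\gamma|F|>0$ has depth at most $c$.
\end{proposition}

Call $\gamma$ \emph{good} if such a $c$ exists. Any number larger than a good one is good. Every $\gamma>1$ is good, because $\xi\le2|F|$. Let $\gamma^*\le1$ be the infimum of the good numbers, and suppose for a contradiction that $\gamma^*>0$. Under this assumption we prove the following.

\begin{lemma}\label{lem:rank}
For every integer $\rho\ge2$ and every $\eta\in(0,1]$ there are $\delta\in(0,\gamma^*)$ and $c$ with the following property. If a non-final configuration has $\xi\ge2(\gamma^*-\delta)|F|>0$ and at least $\eta|F|$ free links of rank at most $\rho$, then its depth is at most $c$.
\end{lemma}

Taking $\rho=3\Delta^2+2$ and $\eta=1$ shows that $\gamma^*-\delta$ is good. This contradiction proves Proposition~\ref{prop:depth}.

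\begin{proof}[of Lemma~\ref{lem:rank}]
We use induction on $\rho$. For $\rho=2$ there is no such configuration. Let $\rho\ge3$, and put
\[
q=\frac{\eta}{4\Delta},\qquad \theta=\frac{\gamma^*q}{4},\qquad \gamma'=\gamma^*\,\frac{1-q/2}{1-q}>\gamma^* .
\]
Since $\gamma'$ is good, it has a depth bound $c_1$. Put
\[
\ell=t(c_1)+2,\qquad \eta_1=\frac{\theta}{(4\ell+2)\Delta^{\ell+4}} .
\]
Let $\delta_1$ and $c_2$ be given by the induction hypothesis for $\rho-1$ and $\eta_1$, and set $\delta=\min\{\theta,\delta_1\}$. Let $\cC$ satisfy the hypotheses with this $\delta$. We may assume that its depth exceeds $\ell$.

\smallskip
\emph{Finding many distant gains.} A \emph{gain} is a sequence of at most $\ell$ moves starting from $\cC$, together with a designated free link of rank less than $\rho$ in the resulting configuration. Its \emph{support} consists of the ends of the designated link and of all links that the moves remove or create. A support has at most $4\ell+2$ nodes. Choose a maximal family $\mathcal G$ of gains whose supports are pairwise at distance at least $3$. We claim that $|\mathcal G|\ge\eta_1|F|$.

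Suppose not. Let $Z'$ be the set of free links with an end within distance $\ell+2$ of a support in $\mathcal G$. Then
\[
|Z'|\le|\mathcal G|\,(4\ell+2)\Delta^{\ell+4}\le\theta|F| .
\]
A gain that involves no link of $Z'$ has its support at distance at least $3$ from all supports in $\mathcal G$. So it suffices to find such a gain.

Greedily choose $2q|F|$ or more pairwise node-disjoint free links of rank at most $\rho$. Let $Q$ consist of those outside $Z'$. As $\theta\le q$, we have $|Q|\ge q|F|$. Fix a certificate of least weight for each link of $Q$. If some end has no gate, Lemma~\ref{lem:gate} gives the required gain.

Otherwise form $\cC'$ as in Lemma~\ref{lem:freeze}. Its set $F'$ of free links and its excess $\xi'$ satisfy $|F'|\le(1-q)|F|$ and
\[
\xi'\ge2(\gamma^*-2\theta)|F|=2\gamma^*(1-q/2)|F|\ge2\gamma'|F'| .
\]
Moreover $\xi'>0$, so $F'\neq\emptyset$. Hence $\cC'$ has depth at most $c_1$. Since $\cC$ has depth more than $\ell$, Lemma~\ref{lem:freeze} gives the required gain. This proves the claim.

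\smallskip
\emph{Performing the gains together.} Every biclique meets at most one support in $\mathcal G$, and only that gain can change its slack. Hence the gains of any subfamily of $\mathcal G$ can be performed one after another, and their designated links keep their ranks.

Perform all of them, and call the result $\cC_1$. It has the same excess and the same number of free links as $\cC$, and at least $\eta_1|F|$ free links of rank at most $\rho-1$. Either $\cC_1$ is final or the induction hypothesis applies to it. In both cases a sequence $\tau$ of at most $c_2$ moves takes $\cC_1$ to a final configuration.

\smallskip
\emph{Discarding most of the gains.} The finality of that configuration is witnessed by one link, which is either redundant or has a movable arc as in the definition. Let $T$ consist of the ends of this link and of all links that $\tau$ removes or creates, so that $|T|\le4c_2+2$. At most $|T|\Delta^3$ gains have a support within distance $2$ of $T$.

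Starting from $\cC$, perform only these gains. The resulting cover agrees with that of $\cC_1$ on all links with an end within distance $2$ of $T$. In particular, every biclique meeting $T$ has the same slack in both. These are the only bicliques whose slack $\tau$ changes, and they include all bicliques containing the witness. So $\tau$ can be performed next, and it again ends in a final configuration. The depth of $\cC$ is therefore at most $\ell(4c_2+2)\Delta^3+c_2$. \qed
\end{proof}

It remains to reduce an arbitrary input to one whose complement has bounded degree.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $G'=G+(F\cap F^*)$. The graphs $G+F$ and $G+F^*$ have minimum degree at least $n-d$. The complement of $G'$ is the union of their complements, so it has maximum degree at most $\Delta=\max\{2,2d-2\}$.

Form a configuration on $G'$ with free links $F\setminus F^*$, no frozen links, $Y=F^*\setminus F$, and all arcs active. Its excess is
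\[
2(|F|-|F^*|)>2\varepsilon|F\setminus F^*| .
\]
In particular, it has a free link. By Proposition~\ref{prop:depth}, at most $c=c(\Delta,\varepsilon)$ moves produce a redundant link. Delete that link. Each move removes at most two links of $F$, so the theorem holds with $s=2c+1$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:ptas}]
Fix $0<\varepsilon<1$ and start with all edges of the complement $H$ as links. While feasibility can be preserved by removing at most $s$ links and adding fewer, do so. There are $O(n^2)$ iterations, and each tests $n^{O(s)}$ graphs for connectivity. By Theorem~\ref{thm:main}, the output $F$ and an optimum $F^*$ satisfy
\[
|F|-|F^*|\le\varepsilon|F\setminus F^*| .
\]
Since $|F\setminus F^*|\le|F|$, we get $|F|\le|F^*|/(1-\varepsilon)$.

For the second problem, let $H$ be the input graph and $G$ its complement. We may assume $n>d$. The admissible subgraphs are exactly the graphs $H-F$ with $F$ feasible. Since $F\setminus F^*\subseteq E(H)\setminus F^*$, the graph $H-F$ has at least $1-\varepsilon$ times as many edges as $H-F^*$.

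Finally, $|E(H)\setminus F^*|\le(d-1)n/2$. Rescaling $\varepsilon$ gives the additive bound. \qed
\end{proof}

\end{document}
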